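\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Mn}{\mathcal{M}_{n}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Arbitrary mappings preserving one eigenvalue of differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Costara and Repov\v{s}: a Lipschitz map $F$ on the complex $n\times n$ matrices, with $F(0)=0$, for which $F(x)-F(y)$ always shares an eigenvalue with $x-y$, is a similarity or a similarity composed with transposition. The proof uses neither the Lipschitz condition nor continuity, and it applies to maps defined on any Zariski dense set. It therefore also covers their theorem for $\mathcal{C}^{1}$ maps on a domain. We then deduce their theorem on maps preserving the spectral radius of differences.
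\end{abstract}

\section{Introduction and statement of results}

Let $\Mn$ be the algebra of complex $n\times n$ matrices, $n\geq 1$. For $x\in\Mn$ we write $x^{t}$, $\sigma(x)$, $\rho(x)$ and $\chi_{x}$ for the transpose, the spectrum, the spectral radius and the characteristic polynomial of $x$. A classical theorem of Marcus and Moyls \cite{MM}, with roots in the work of Frobenius, states that if $T:\Mn\to\Mn$ is $\CC$-linear and $\chi_{T(x)}=\chi_{x}$ for every $x$, then for some invertible matrix $u$
\begin{equation}\label{form}
T(x)=uxu^{-1}\quad(x\in\Mn)\qquad\mbox{or}\qquad T(x)=ux^{t}u^{-1}\quad(x\in\Mn).
\end{equation}
Akbari and Aryapoor \cite{AA} showed that it is enough for $T(x)$ and $x$ to share one eigenvalue for every $x$.

For functionals on a Banach algebra, Kowalski and S\l odkowski \cite{KS} found that linearity need not be assumed if the spectral condition is placed on differences. Mr\v{c}un \cite{Mr} carried this over to matrices: a Lipschitz map $F:\Mn\to\Mn$ with $F(0)=0$ and $\sigma(F(x)-F(y))\subseteq\sigma(x-y)$ for all $x,y$ has the form (\ref{form}). Costara and Repov\v{s} replaced the inclusion by the existence of a single common eigenvalue.

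\begin{thm}\label{old}\cite[Theorem 1.4]{CRe}
If $F:\Mn\to\Mn$ is Lipschitz, $F(0)=0$, and $F(x)-F(y)$ shares an eigenvalue with $x-y$ for all $x,y\in\Mn$, then $F$ has the form (\ref{form}).
\end{thm}

Their proof differentiates $F$ almost everywhere by Rademacher's theorem. Its longest part shows that the differentials are $\CC$-linear \cite[Lemma 1.3]{CRe}, through a case analysis that calls several times on \cite{AA}. A lemma of Mr\v{c}un on Lipschitz functions then makes $F$ linear. The same authors obtained a version for $\mathcal{C}^{1}$ maps on a domain containing $0$ \cite[Theorem 1.5]{CRe}.

Under Mr\v{c}un's stronger hypothesis of inclusion, the Lipschitz condition was later weakened to continuity by Costara \cite{Co} and removed by Dolinar, Hou, Kuzma and Qi \cite{DHKQ}. We prove that it can be removed from Theorem \ref{old} as well, which to our knowledge is new. Recall that $U\subseteq\Mn$ is \emph{Zariski dense} if no nonzero polynomial in the matrix entries vanishes on all of $U$. Every nonempty open set has this property.

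\begin{thm}\label{main}
Let $U\subseteq\Mn$ be a Zariski dense set containing $0$, and let $F:U\to\Mn$ be any map with $F(0)=0$ and
\begin{equation}\label{hyp}
\sigma(F(x)-F(y))\cap\sigma(x-y)\neq\varnothing\qquad(x,y\in U).
\end{equation}
Then $F$ is the restriction to $U$ of a map of the form (\ref{form}).
\end{thm}

Theorem \ref{old}, its $\mathcal{C}^{1}$ version and \cite[Lemma 1.3]{CRe} are all special cases. The proof is short because we never need to differentiate $F$. Condition (\ref{hyp}) is a polynomial equation, and the weak Nullstellensatz supplies a \emph{holomorphic} map $f$, on some ball, that satisfies every polynomial equation satisfied by $F$. A trace computation shows that $f$ is affine, and a second one shows that $F$ is given by the same formula. Both computations rest on the following lemma.

\begin{lem}\label{all}
Let $V=\{h\in\Mn:\|h\|<r\}$, where $0<r\leq\infty$, and let $G:V\to\Mn$ be holomorphic. If $\sigma(G(h))\cap\sigma(h)\neq\varnothing$ for all $h\in V$, then $\chi_{G(h)}=\chi_{h}$ for all $h\in V$.
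\end{lem}

This is a case of a theorem of Costara and Ransford \cite{CRa}, and we give it a direct proof of a few lines. The only preserver result used without proof in this paper is thus the linear theorem of Marcus and Moyls.

Theorem \ref{main} also gives a quick proof of the remaining theorem of Costara and Repov\v{s} \cite[Theorem 1.6]{CRe}, a local counterpart of a result of Bhatia, \v{S}emrl and Sourour \cite{BSS}. It was stated in \cite{CRe} for $\mathcal{C}^{1}$ maps on a domain. A bar denotes entrywise complex conjugation.

\begin{thm}\label{radius}
Let $U\subseteq\Mn$ be an open set containing $0$, and let $F:U\to\Mn$ be real differentiable, with $F(0)=0$ and
\begin{equation}\label{rho}
\rho(F(x)-F(y))=\rho(x-y)\qquad(x,y\in U).
\end{equation}
Then for some $\gamma\in\CC$ with $|\gamma|=1$, one of $\gamma^{-1}F$ and $\gamma^{-1}\overline{F}$ is the restriction of a map of the form (\ref{form}).
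\end{thm}

\section{Proof of Lemma \protect\ref{all}}

We take the eigenvalues as independent variables and then permute them. Chirvasitu, Gogi\'{c} and Toma\v{s}evi\'{c} \cite{CGT} use connectedness and symmetry in a similar way for continuous spectrum-shrinking maps.

\begin{proof}[Proof of Lemma \ref{all}]
For $s\in GL_{n}(\CC)$ and $\lambda\in\CC^{n}$ put $h(s,\lambda)=s\diag(\lambda)s^{-1}$. The open set $\Omega=\{(s,\lambda):h(s,\lambda)\in V\}$ is connected, because scaling $\lambda$ down to $0$ joins each of its points to the connected set $GL_{n}(\CC)\times\{0\}$. By hypothesis, the holomorphic functions
\[
d_{j}(s,\lambda)=\det\bigl(\lambda_{j}I_{n}-G(h(s,\lambda))\bigr)\qquad(j=1,\dots,n)
\]
have product zero on $\Omega$. By the identity principle, some $d_{j}$ vanishes identically. Interchanging $\lambda_{j}$ and $\lambda_{k}$, together with columns $j$ and $k$ of $s$, leaves $h(s,\lambda)$ unchanged and turns $d_{j}$ into $d_{k}$. So every $d_{k}$ vanishes identically. This gives $\chi_{G(h)}=\chi_{h}$ for all $h\in V$ with $n$ distinct eigenvalues, and by density for all $h\in V$.
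\end{proof}

\section{Proofs for the case of arbitrary functions}

The next lemma produces the holomorphic substitute for $F$. It is the familiar fact that a dominant morphism of complex varieties has a local holomorphic section, applied to the Zariski closure of the graph of $F$. We derive it from the weak Nullstellensatz: a proper ideal of $K[z_{1},\dots,z_{m}]$, where $K$ is any field, has a common zero with coordinates in a finite extension of $K$ \cite[Chapter IX, \S1]{La}.

\begin{lem}\label{sub}
Let $U\subseteq\Mn$ be Zariski dense and $F:U\to\Mn$ any map. Let $\mathcal{I}$ be the ideal of all complex polynomials $p(x,z)$, in the entries of two matrices, such that $p(x,F(x))=0$ for all $x\in U$. Then there are an open ball $B\subseteq\Mn$ and a holomorphic map $f:B\to\Mn$ such that
\[
p(x,f(x))=0\qquad(p\in\mathcal{I},\ x\in B).
\]
\end{lem}

\begin{proof}
Let $K=\CC(x)$ be the field of rational functions in the entries of $x$. The ideal generated by $\mathcal{I}$ in $K[z]$ is proper: otherwise, clearing denominators in an expression for $1$ would give a nonzero polynomial in $x$ alone that lies in $\mathcal{I}$, and so vanishes on $U$. Hence $\mathcal{I}$ has a common zero over a finite extension of $K$. By the primitive element theorem, this extension is $K[w]/(Q)$ for a monic irreducible polynomial $Q=Q(x,w)$ in one variable $w$. In other words, there is a matrix $Z(x,w)$ over $K[w]$ such that $Q$ divides $p(x,Z(x,w))$ in $K[w]$ for every $p\in\mathcal{I}$.

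Since $Q$ is irreducible, its discriminant is a nonzero element of $K$. Choose a point of $\Mn$ at which neither this discriminant nor any denominator in $Q$ or $Z$ vanishes. On a small ball $B$ around this point, the implicit function theorem gives a holomorphic function $\tau$ with $Q(x,\tau(x))=0$. Put $f(x)=Z(x,\tau(x))$. For $p\in\mathcal{I}$, divisibility by $Q$ gives $p(x,f(x))=0$ away from the poles of the quotient, hence on all of $B$ by continuity.
\end{proof}

We shall use that the bilinear form $\Tr(xy)$ on $\Mn$ is nondegenerate. Obtaining linearity from this form is a known device; see \cite[proof of Theorem 1.5]{CRe} and \cite[Section 3]{DHKQ}. The proof in \cite{DHKQ} also ends, as ours does, by comparing each value of the given map with a linear map already found.

\begin{proof}[Proof of Theorem \ref{main}]
The polynomial $R(v,z)=\det\chi_{v}(z)$ vanishes exactly when the matrices $v$ and $z$ share an eigenvalue. So (\ref{hyp}) says that $R(x-y,F(x)-F(y))=0$ for $x,y\in U$. Take $f:B\to\Mn$ from Lemma \ref{sub}. For each fixed $y\in U$, the polynomial $(x,z)\mapsto R(x-y,z-F(y))$ belongs to $\mathcal{I}$, so
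\begin{equation}\label{mixed}
R(x-y,f(x)-F(y))=0\qquad(x\in B,\ y\in U).
\end{equation}
This says in turn that, for each fixed $x\in B$, the polynomial $(y,z)\mapsto R(x-y,f(x)-z)$ belongs to $\mathcal{I}$, so
\begin{equation}\label{pure}
R(x-y,f(x)-f(y))=0\qquad(x,y\in B).
\end{equation}

We first deduce from (\ref{pure}) that $f$ is affine near the center $a$ of $B$. Let $3r$ be the radius of $B$ and put $g(x)=f(a+x)-f(a)$. For $\|y\|<r$, Lemma \ref{all} applies to $h\mapsto g(y+h)-g(y)$ on $\|h\|<2r$. Therefore
\[
\Tr\bigl((g(x)-g(y))^{2}\bigr)=\Tr\bigl((x-y)^{2}\bigr)\qquad(\|x\|,\|y\|<r).
\]
As $g(0)=0$, expanding the squares gives $\Tr(g(x)g(y))=\Tr(xy)$ for these $x,y$. Let $T=g'(0)$, a $\CC$-linear map. Differentiating at $y=0$, and then at $x=0$, we get
\[
\Tr(g(x)T(k))=\Tr(xk),\qquad\Tr(T(h)T(k))=\Tr(hk)
\]
for $\|x\|<r$ and all $h,k\in\Mn$. By the second identity $T$ is injective, hence onto. Subtracting the two identities with $h=x$ now gives $g(x)=T(x)$. Thus $f(x)=T(x)+c$ near $a$, for a constant matrix $c$.

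Now fix $y\in U$ and put $b=T(y)+c-F(y)$. By (\ref{mixed}) with $x=y+h$, the polynomial $h\mapsto R(h,T(h)+b)$ vanishes near $a-y$, and so everywhere. Lemma \ref{all} gives
\begin{equation}\label{last}
\chi_{T(h)+b}=\chi_{h}\qquad(h\in\Mn).
\end{equation}
In particular $\Tr((T(h)+b)^{2})=\Tr(h^{2})$, and the terms of degree one in $h$ give $\Tr(T(h)b)=0$. Since $T$ is onto, $b=0$. Hence $F(y)=T(y)+c$ for every $y\in U$, and $c=F(0)=0$. Finally, $T$ preserves characteristic polynomials by (\ref{last}), so it has the form (\ref{form}) by the theorem of Marcus and Moyls.
\end{proof}

Taking $U=\Mn$ proves Theorem \ref{old}.

\section{Proofs for the case of the spectral radius}

We reduce (\ref{rho}) to (\ref{hyp}) by adapting the argument given for $\mathbb{R}$-linear maps in \cite[Corollary 2.2]{CRe}. It needs a spectral description of the scalar matrices.

\begin{lem}\label{scalar}
A matrix $a\in\Mn$ is scalar if and only if $\rho(a+q)$ stays bounded as $q$ ranges over the nilpotent matrices.
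\end{lem}

\begin{proof}
If $a$ is scalar, then $\rho(a+q)=\rho(a)$. Conversely, suppose that $\rho(a+q)$ is bounded. For each nilpotent $q$, the function $\Tr((a+tq)^{2})=\Tr(a^{2})+2t\Tr(aq)$ is then bounded in $t$, so $\Tr(aq)=0$. The nilpotent matrices span the matrices of trace zero, so $a$ is scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radius}]
Let $D$ be the real differential of $F$ at a point of $U$. By (\ref{rho}) and the continuity of $\rho$, we have $\rho(D(v))=\rho(v)$ for all $v$. If $D(a)=0$, then $\rho(a+q)=\rho(D(q))=0$ for every nilpotent $q$, so $a$ is a scalar matrix of spectral radius zero, that is, $a=0$. Thus $D$ is bijective and maps the set of nilpotent matrices onto itself. By Lemma \ref{scalar}, it maps scalar matrices to scalar matrices.

For $x\in U$, the map $\lambda\mapsto F(x+\lambda I_{n})$ therefore has zero differential modulo $\CC I_{n}$. So on a disc around $0$ in $\CC$ we can write
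\[
F(x+\lambda I_{n})=F(x)+\varphi_{x}(\lambda)I_{n}.
\]
By (\ref{rho}), $\varphi_{x}$ is an isometry fixing $0$. It is thus the restriction of a rotation or a reflection of $\CC$, which we also call $\varphi_{x}$.

Let $x,y\in U$ and $\lambda\in\CC$, and put $\mu=\varphi_{x}(\lambda)-\varphi_{y}(\lambda)$. For small real $t$, applying (\ref{rho}) to $x+t\lambda I_{n}$ and $y+t\lambda I_{n}$ gives
\[
\rho(F(x)-F(y)+t\mu I_{n})=\rho(x-y)=\rho(F(x)-F(y)).
\]
An eigenvalue $\beta$ of $F(x)-F(y)$ of largest modulus then satisfies $|\beta\pm t\mu|\leq|\beta|$, which forces $\mu=0$. So $\varphi_{x}$ does not depend on $x$. After replacing $F$ by $\gamma^{-1}F$ or $\gamma^{-1}\overline{F}$ for a suitable $\gamma$ of modulus one, we may assume that every $\varphi_{x}$ is the identity.

Given $x,y\in U$, let $\alpha$ be an eigenvalue of $x-y$ of largest modulus. For small $t>0$,
\[
\rho(F(x)-F(y)+t\alpha I_{n})=\rho(x-y+t\alpha I_{n})=(1+t)|\alpha|.
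\]
So some $\beta\in\sigma(F(x)-F(y))$ satisfies $|\beta+t\alpha|=(1+t)|\alpha|$. Since $|\beta|\leq|\alpha|$ by (\ref{rho}), we get $\beta=\alpha$. Hence (\ref{hyp}) holds, and Theorem \ref{main} applies.
\end{proof}

\end{document}
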